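\documentclass[11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\Bo}{{\mathcal B}}
\newcommand{\Ro}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

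\title{Dispersive Tomas-Stein inequalities and the scattering threshold for a biharmonic non-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine, in every dimension, the energy-subcritical powers for which all small $H^2$ solutions of $i\psi_t+\Delta^2\psi+2\Delta\psi=|\psi|^{2\si}\psi$ scatter. This answers a question of Fern\'andez, Jeanjean, Mandel and Mari\c{s}. If $N\ges2$, the threshold $\si=\max(1,\frac4{N+1})$ is the one at which small ground states disappear. If $N=1$, it is $\si=3$ and not the variational value $2$: for $\si<3$ we construct arbitrarily small travelling waves embedded in the continuous spectrum, for both signs of the non-linearity. Small solutions of the defocusing equation scatter whenever $N\ges2$ and $\si\ges\frac4{N+1}$, although the relevant Strichartz estimate is false for $\si<1$. At low energy we also prove scattering for large mass, under an optimal mass bound in the focusing case. The scattering results rest on a sharp dispersive form of the Tomas-Stein inequality.
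\end{abstract}

\section{Introduction}

This article concerns the long-time behaviour of solutions to
\beq
\label{BNLS}
i\psi_t+\Delta^2\psi+2\epsilon\Delta\psi+\vartheta|\psi|^{2\si}\psi=0\qquad\mbox{ in }\R\times\R^N,
\eeq
a model going back to Karpman and Shagalov \cite{KaSh}. Here $\epsilon\in\{-1,0,1\}$, and $\vartheta=-1$ (focusing case) or $\vartheta=1$ (defocusing case). The power is always energy-subcritical: $\si>0$ and $(N-4)\si<4$. By \cite[Proposition 4.1]{Paus}, the Cauchy problem is locally well-posed in $H^2(\R^N)$ and solutions continue as long as their $H^2-$norm stays bounded. They conserve the mass $\|\psi\|_{L^2}^2$ and the energy
$$
E(\psi)=\int_{\R^N}|\Delta\psi|^2-2\epsilon|\nabla\psi|^2+\frac{\vartheta}{\si+1}|\psi|^{2\si+2}\,dx .
$$
A solution {\it scatters} if it is global and $e^{-it(\Delta^2+2\epsilon\Delta)}\psi(t)$ has limits in $H^2(\R^N)$ as $t\to\pm\infty$. A {\it solitary wave} $\psi=e^{-i\omega t}u(x-vt)$ with $u\in H^2\setminus\{0\}$ does not scatter.

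For $\epsilon\les0$ there is a large scattering literature; see \cite{Paus,PX} for the defocusing equation and \cite{Dinh,KM} for the focusing one. {\it From now on $\epsilon=1$.} The symbol $(|\xi|^2-1)^2-1$ is then minimal on the whole unit sphere, where the group velocity vanishes. Free waves decay in general no faster than $|t|^{-1/2}$, whatever the dimension.

Fern\'andez, Jeanjean, Mandel and Mari\c{s} \cite{FJMM} showed that the inequality
\beq
\label{GN}
\frac{1}{\si+1}\|u\|_{L^{2\si+2}}^{2\si+2}\les m_0^{-\si}\|u\|_{L^2}^{2\si}\|\Delta u+u\|_{L^2}^2
\eeq
holds for some $m_0>0$ exactly when $\max(1,\frac4{N+1})\les\si\les\frac4N$. We write $m_0$ for the largest admissible value. The focusing equation has standing waves with $E(u)+\|u\|_{L^2}^2<0$ at all masses slightly above $m_0$. If $\si<\max(1,\frac4{N+1})$, it has standing waves of arbitrarily small $H^2-$norm. The shape of ground states was studied further in \cite{LW,KR}. The authors of \cite{FJMM} asked whether small solutions scatter for the other powers. Our first result gives the complete answer. Put
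$$
\si_1=3,\qquad \si_N=\max\Big(1,\frac4{N+1}\Big)\quad\mbox{ for }N\ges2 .
$$

\begin{Theorem}
\label{T-foc}
Let $N\ges1$ and $\vartheta=-1$.

\medskip
(i) If $\si\ges\si_N$, there is $\de>0$ such that every solution with $\|\psi(0)\|_{H^2}\les\de$ belongs to $L^{2\si+2}(\R\times\R^N)$ and scatters. If in addition $\si\les\frac4N$, it is enough that $\psi(0)\in H^2(\R^N)$ and $\|\psi(0)\|_{L^2}\les\de$.

\medskip
(ii) If $\si<\si_N$, there are solitary waves of arbitrarily small $H^2-$norm.
\end{Theorem}

For $N\ges2$, part (ii) is contained in \cite{FJMM} (Theorems 1.2, 1.3 (iv), 1.4 and the comment following the latter). In these dimensions, therefore, solutions of small mass scatter if and only if (\ref{GN}) holds, as long as $\si\les\frac4N$. This includes the cubic equation in $\R^3$, for which both constraints defining $\si_N$ are equalities.

On the line, the same criterion is false. Inequality (\ref{GN}) holds for $2\les\si\les4$, yet the following waves exist.

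\begin{Theorem}
\label{T-waves}
Let $N=1$, $\si>0$ and $\vartheta\in\{-1,1\}$. There are numbers $\tau_n\to\infty$ and exponentially decaying solitary waves $e^{-i\omega_nt}u_n(x-v_nt)$ of (\ref{BNLS}) such that
$$
0<\|u_n\|_{H^2}^2\les C\tau_n^{1-\frac3\si}.
$$
\end{Theorem}

In particular, the {\it defocusing} equation on the line has solitary waves for every power, so the large data theorem of \cite{PX} does not extend to $\epsilon=1$. The carrier frequencies of these waves approach an inflection point of the symbol, and each wave resonates with two linear waves.

For the third-order equation, which has one resonance, double-hump solitons were found by formal and numerical methods \cite{CA,YA}. Our construction uses the doubling of homoclinic loops of a reversible saddle-centre, an idea of Mielke, Holmes and O'Reilly \cite{MHO}. Unlike there, no primary loop is given, and two resonances have to be cancelled. We never compute the exponentially small tails, as is done for a related equation in \cite{BGP}.

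In high dimensions the sign of the non-linearity matters even for small data.

\begin{Theorem}
\label{T-defoc}
Let $\vartheta=1$. The conclusions of Theorem \ref{T-foc} (i) hold if $N\ges2$ and $\si\ges\frac4{N+1}$, and also if $N=1$ and $\si\ges3$.
\end{Theorem}

For $\si<1$ this is not a perturbative result: all small non-linear solutions lie in $L^{2\si+2}(\R\times\R^N)$, while some free solutions do not (Remark \ref{R-sharp}). When $N\ges8$, every energy-subcritical power satisfies $\si<1$.

The mass need not be small if the energy is close to its lowest value.

\begin{Theorem}
\label{T-large}
Let $N\ges2$, $\si>\frac4{N+1}$ and $m>0$. If $\vartheta=-1$, assume also that $1\les\si\les\frac4N$ and $m<m_0$. Then there is $\de>0$ such that every $H^2$ solution with
$$
\|\psi\|_{L^2}^2\les m\qquad\mbox{ and }\qquad E(\psi)+\|\psi\|_{L^2}^2\les\de
$$
scatters.
\end{Theorem}

In the focusing case, the standing waves of \cite{FJMM} show that the statement fails for every $m>m_0$. The delicate case is the focusing cubic equation in $\R^4$, where low energy does not make the non-linearity weak.

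All our scattering results come from one linear estimate. We use the notation
$$
L=\Delta+1,\qquad W(t)=e^{itL^2},\qquad \ka(t)=\int_\R e^{its^2}ds=\Big(\frac{\pi}{-it}\Big)^{\frac12},
$$
and we write $\Pi=\de(L)$ for the Tomas-Stein operator, defined in (\ref{Pi}). The norm of an operator from $L^{r'}$ to $L^r$ is denoted $\|\cdot\|_{r'\to r}$.

\begin{Theorem}
\label{T-lin}
Let $N\ges2$, $2\les r\les\infty$ and $\g(r)=\frac{N+1}2\left(\frac12-\frac1r\right)$. For $|t|\ges1$ we have
\beq
\label{disp}
\|W(t)\|_{r'\to r}\les C|t|^{-\min(\g(r),\frac12)} .
\eeq
If $r\ges p_N:=\frac{2N+2}{N-1}$, then moreover
\beq
\label{expansion}
\|W(t)-\ka(t)\Pi\|_{r'\to r}\les C|t|^{-\min(\g(r),1)} .
\eeq
\end{Theorem}

Thus the best possible rate $|t|^{-1/2}$ is already reached at the Tomas-Stein exponent. For $r=2\si+2$, the exponent in (\ref{disp}) is at least $\frac2r$ precisely when $\si\ges\si_N$. This is the decay required in Strauss' low energy scattering theory \cite{Strauss}. Theorem \ref{T-defoc} exploits the sign of the leading term in (\ref{expansion}). That term is the propagator of a one-dimensional equation whose non-linearity is concentrated at a point. For the defocusing cubic point model, a sign argument of this kind appears in the work of Harrop-Griffiths, Killip and Visan \cite{HKV}.

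We do not treat the defocusing equation with $N\ges2$ and $\si<\frac4{N+1}$, nor the energy-critical power. We do not know whether the energy condition in Theorem \ref{T-large} can be removed for the cubic equation in $\R^4$.

Section \ref{S-lin} contains the proof of Theorem \ref{T-lin}. Theorems \ref{T-foc} (i), \ref{T-defoc} and \ref{T-large} are proved in Section \ref{S-scat}. Section \ref{S-waves} is independent of the other two and proves Theorem \ref{T-waves}, which gives Theorem \ref{T-foc} (ii) for $N=1$. Throughout, $f(w)=|w|^{2\si}w$ and $\langle u,v\rangle=\int u\ov v$.

\section{A class of dispersive Tomas-Stein inequalities}
\label{S-lin}

For $s<1$ and $\rho=\sqrt{1-s}$, let $\Pi_s$ be the convolution with
\beq
\label{Pi}
\Pi_s(x)=\frac{\rho^{N-2}}{2(2\pi)^N}\int_{\Sp^{N-1}}e^{i\rho x\cdot\omega}\,d\omega,\qquad\mbox{ and let }\quad\Pi=\Pi_0 .
\eeq
These operators are non-negative, and polar coordinates give $m(L)=\int m(s)\Pi_s\,ds$. The Tomas-Stein Theorem states that $\|\Pi\|_{r'\to r}<\infty$ for $N\ges2$ and $r\ges p_N$. For $\rho$ in a compact subset of $(0,\infty)$,
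\beq
\label{Bessel}
\Pi_s(x)=\sum_\pm e^{\pm i\rho|x|}a_\pm(\rho,x),\qquad|\p_\rho^ja_\pm|\lesssim\langle x\rangle^{-\frac{N-1}2}.
\eeq
These facts and van der Corput's Lemma can be found in \cite[Chapters VIII and IX]{Stein}. If $N=1$ we set $\g(r)=\frac23(\frac12-\frac1r)$.

We first deal with frequencies away from the unit sphere. Part (i) below is due to Ben-Artzi, Koch and Saut \cite{BKS}.

\begin{Lemma}
\label{L-away}
Let $N\ges1$ and $2\les r\les\infty$.

(i) For $|t|\les1$ we have $\|W(t)\|_{r'\to r}\lesssim|t|^{-\frac N2(\frac12-\frac1r)}$.

(ii) Let $\zeta$ be smooth, radial and constant outside a ball. If $N\ges2$, assume that $\zeta=0$ near $\Sp^{N-1}$. Then $\|W(t)\zeta(D)\|_{r'\to r}\lesssim|t|^{-\g(r)}$ for $|t|\ges1$.
\end{Lemma}

{\it Proof.} By interpolation with $L^2$, it suffices to bound the kernels in $L^\infty$. The Hessian of $(|\xi|^2-1)^2$ has the radial eigenvalue $12|\xi|^2-4$ and, if $N\ges2$, the tangential eigenvalue $4(|\xi|^2-1)$. By scaling and stationary phase, a dyadic region $|\xi|\sim K\gg1$ contributes $O(K^N(1+K^4|t|)^{-N/2})$. Bounded frequencies contribute $O(1)$. Summation over $K$ gives (i).

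Let $|t|\ges1$. The high frequencies, and compact regions where the Hessian is invertible, contribute $O(|t|^{-N/2})$. There remains a neighbourhood of $|\xi|^2=\frac13$. The group velocity does not vanish there, so its contribution decays rapidly if $|x|\les c|t|$. If $|x|\ges c|t|$, then (\ref{Bessel}) and van der Corput's Lemma for third derivatives give $O(|t|^{-\frac{N-1}2-\frac13})$. This proves (ii), since $\frac{N-1}2+\frac13\ges\frac{N+1}4$ for $N\ges2$.
\hfill$\Box$

\medskip

Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\les\chi\les1$ and $\chi=1$ near $0$. For later use we allow complex times. The proof adapts Tomas' dyadic decomposition \cite{Tomas}.

\begin{Lemma}
\label{L-near}
Let $N\ges2$, $r\ges p_N$, $\im z\ges0$ and $|z|\ges1$. Then
$$
\|W(z)\chi(L)-\ka(z)\Pi\|_{r'\to r}\lesssim|z|^{-\min(\g(r),1)} .
$$
\end{Lemma}

{\it Proof.} Put $R=|z|^{1/2}$ and $\g=\g(r)$. The kernel of $W(z)\chi(L)$ is $K(x)=\int e^{izs^2}\chi(s)\Pi_s(x)\,ds$, and it satisfies
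\beq
\label{K1}
|K(x)|\lesssim R^{-1}\langle x\rangle^{-\frac{N-1}2}.
\eeq
Indeed, if $\im z\ges|\re z|$ we take absolute values in the integral. Otherwise we insert (\ref{Bessel}) and apply van der Corput's Lemma in the variable $\rho$. This is possible because $12\rho^2-4\ges2$ on the support of the integrand and $e^{-s^2\im z}$ has total variation at most $2$.

Next, every $g\in C_c^2(\R)$ satisfies
$$
\Big|\int e^{izs^2}g(s)\,ds-\ka(z)g(0)\Big|\lesssim R^{-3}\|g''\|_{L^\infty}.
$$
To see this, assume by continuity that $\im z>0$. The difference is then the integral of $e^{izs^2}(g(s)-g(0)-sg'(0))$. We estimate it directly for $|s|\lesssim R^{-1}$, and integrate twice by parts with $(2izs)^{-1}\p_s$ for $|s|\gtrsim R^{-1}$. Taking $g(s)=\chi(s)\Pi_s(x)$, we find that $H(x)=K(x)-\ka(z)\Pi_0(x)$ obeys
\beq
\label{K2}
|H(x)|\lesssim R^{-3}\langle x\rangle^{2-\frac{N-1}2}.
\eeq

Let $\ph\in C_c^\infty(\R^N)$ be radial and equal to $1$ on the unit ball, and let $\ph_R=\ph(\cdot/R)$. We write
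$$
H=(1-\ph_R)K-\ka(z)(1-\ph_R)\Pi_0+\ph_RH .
$$
Since $\ph_R$ is a superposition of characters with weights bounded in $L^1$, multiplying a kernel by $\ph_R$ increases its operator norms by at most a constant factor.

The first term has norm $O(1)$ on $L^2$, and $O(R^{-\frac{N+1}2})$ from $L^1$ to $L^\infty$ by (\ref{K1}). Its norm from $L^{r'}$ to $L^r$ is thus $O(R^{-2\g})$.

The kernel $(1-\ph_R)\Pi_0$ has operator norm $O(1)$ for $r=p_N$ and $O(R^{-\frac{N-1}2})$ for $r=\infty$, hence $O(R^{1-2\g})$ in between. So the second term also contributes $O(R^{-2\g})$.

The operator with kernel $H$ is unchanged by composition with a smooth Fourier cut-off to a fixed annulus, and this cut-off is bounded on every $L^q$. We may therefore insert it in the third term. Decompose $\ph_RH$ into radial pieces $H_S$ supported in $\langle x\rangle\sim S$, with $S\lesssim R$ dyadic. Since $H_S$ is radial, (\ref{Bessel}) and (\ref{K2}) give
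$$
|\wh H_S(\xi)|\lesssim\int|H_S|\,\langle x\rangle^{-\frac{N-1}2}dx\lesssim R^{-3}S^3\qquad\mbox{ for }|\xi|\sim1 .
$$
Interpolation with (\ref{K2}) bounds the norm of this piece by $CR^{-3}S^{3-2\g}$. The sum over $S$ is $O(R^{-2\min(\g,1)})$.
\hfill$\Box$

\medskip

{\it Proof of Theorem \ref{T-lin}.} Lemma \ref{L-near} and Lemma \ref{L-away} (ii), applied to $1-\chi(L)$, give (\ref{expansion}). As $\g(p_N)=\frac12$, this implies (\ref{disp}) for $r\ges p_N$. Interpolation with $L^2$ covers the other exponents.
\hfill$\Box$

\begin{remark}
\label{R-sharp}
\rm
The rate in (\ref{disp}) is optimal. For $r>p_N$ this follows from (\ref{expansion}). For $r\les p_N$ we use Knapp's example. Let $\wh u$ be a bump function adapted to a box of size $\e\times\e^{1/2}\times\dots\times\e^{1/2}$ tangent to the sphere. For $t=c\e^{-2}$ with $c$ small, $\re\langle W(t)u,u\rangle\ges\frac12\|u\|_{L^2}^2\gtrsim\e^{2\g(r)}\|u\|_{L^{r'}}^2$.

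If instead $\wh u=\e^{-1/2}$ on the shell $\big||\xi|-1\big|<\e$ and $\wh u=0$ elsewhere, then $|W(t)u|\gtrsim\e^{1/2}$ for $|x|\les c$ and $|t|\les c\e^{-2}$. By the closed graph theorem, for each $r<4$ some free $H^2$ solutions do not belong to $L^r(\R\times\R^N)$.
\end{remark}

\section{Scattering for small data and at low energy}
\label{S-scat}

In this section $r=2\si+2$, and we assume that
\beq
\label{hyp}
\si\ges\si_N,\qquad\mbox{ or }\qquad\vartheta=1,\ N\ges2\ \mbox{ and }\ \si\ges\tfrac4{N+1}.
\eeq
In both cases $\g(r)\ges\frac2r$. After multiplying $\psi$ by $e^{it}$, the equation reads $i\psi_t+L^2\psi+\vartheta f(\psi)=0$. By time reversal we only consider $t\ges0$.

Let $\nu=\frac{\max(N\si,4)}{4(\si+1)}$, so that $\nu<1$. For $a\in(0,1)$, put $k_a(t)=|t|^{-\nu}$ if $|t|\les1$ and $k_a(t)=|t|^{-a}$ if $|t|\ges1$. Given $I=[t_0,t_1]$ and $F\in C(I,L^{r'})$, define
$$
\Bo(F)=\re\; i\iint_{t'<t}\langle W(t-t')F(t'),F(t)\rangle\,dt'dt,
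$$
$$
\Ro_a(F)=\iint k_a(t-t')\|F(t')\|_{L^{r'}}\|F(t)\|_{L^{r'}}\,dt'dt .
$$
The inequalities of Hardy-Littlewood-Sobolev and of Young give
\beq
\label{HLS}
\Ro_a(F)\lesssim\|F\|^2_{L^{2/(2-a)}(I,L^{r'})}+\|F\|^2_{L^2(I,L^{r'})}.
\eeq
For $a=\frac2r$ the first time exponent is $r'$. If moreover $\si\les\frac4N$, then $\nu=\frac2r$ and the second term can be omitted.

\begin{Lemma}
\label{L-sign}
(i) If $v\in C(I,H^2)$ solves $iv_t+L^2v+\vartheta F=0$, then
\beq
\label{ident}
\Big|\re\int_I\langle v,F\rangle\,dt-\vartheta\Bo(F)\Big|\les\|v(t_0)\|_{L^2}\|v(t_1)\|_{L^2}.
\eeq

(ii) We have $\vartheta\Bo(F)\les C\Ro_a(F)$ with $a=\frac2r$ and $C$ independent of $I$. The same holds with some $a>\frac2r$ if $N\ges2$, $\si>\frac4{N+1}$, and either $\vartheta=1$ or $\si>1$.
\end{Lemma}

{\it Proof.} (i) Let $g(t)=W(-t)v(t)$, so that $g(t)=g(t_0)+i\vartheta\int_{t_0}^tW(-t')F(t')\,dt'$. Inserting this formula, we see that the difference in (\ref{ident}) equals
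$$
\re\big\langle g(t_0),-i\vartheta(g(t_1)-g(t_0))\big\rangle=\re\langle g(t_0),-i\vartheta g(t_1)\rangle .
$$

(ii) If $\si\ges\si_N$, then (\ref{disp}) and Lemma \ref{L-away} give $\|W(t)\|_{r'\to r}\lesssim k_a(t)$ with $a=\frac2r$. If $\si>\si_N$ we can take $a>\frac2r$.

It remains to consider $\vartheta=1$, $N\ges4$ and $\frac4{N+1}\les\si\les1$. Then $r>p_N$ and $\nu\ges\frac12$. By (\ref{expansion}), replacing $W$ by $\ka\Pi$ in $\Bo(F)$ produces an error $O(\Ro_a(F))$ for any $a<1$ with $a\les\g(r)$. For $t>0$ we have $i\ka(t)=-\ov{\ka(t)}=-\ka(-t)$. Hence the main term is
$$
-\frac12\iint_{I\times I}\ka(t'-t)\langle\Pi F(t'),F(t)\rangle\,dt'dt=-\frac12\int_\R\langle\Pi F_s,F_s\rangle\,ds\les0,
$$
where $F_s=\int_Ie^{its^2}F(t)\,dt$. The equality is justified by inserting $e^{-\e s^2}$ and letting $\e\to0$.
\hfill$\Box$

\medskip

When $\si<1$, Strichartz estimates cannot turn a space-time bound into scattering, because mass might accumulate at the sphere $|\xi|=1$. The next result excludes this.

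\begin{Proposition}
\label{P-crit}
Assume (\ref{hyp}). If a solution $\psi$ is bounded in $H^2$ on $[0,\infty)$ and belongs to $L^r((0,\infty)\times\R^N)$, then $g(t)=W(-t)\psi(t)$ converges in $H^2$ as $t\to\infty$.
\end{Proposition}

{\it Proof.} The function $\psi$ is Lipschitz with values in $H^{-2}$ and bounded in $H^2$, hence uniformly continuous in $L^r$. It follows that $\|\psi(t)\|_{L^r}\to0$.

\medskip
{\it Step 1: convergence in $L^2$.} Let $\zeta\in C_c^\infty$ be real, radial and zero near $\Sp^{N-1}$. Lemma \ref{L-away} (ii) gives $\|W(t)\zeta(D)^2\|_{r'\to r}\lesssim|t|^{-2/r}$ for all $t$. Squaring Duhamel's formula, we obtain
$$
\|\zeta(D)(g(t_1)-g(t_0))\|_{L^2}\lesssim\|f(\psi)\|_{L^{r'}([t_0,t_1]\times\R^N)}.
$$
Thus $g(t)$ converges weakly in $H^2$ to some $\psi_+$, and $\zeta(D)(g(t)-\psi_+)\to0$ in $L^2$. Moreover,
$$
\|g(t)-\psi_+\|_{L^2}^2\longrightarrow\mu:=\|\psi(0)\|_{L^2}^2-\|\psi_+\|_{L^2}^2 .
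$$

Fix $y>0$. The symbol of $W(y)-1$ vanishes on the sphere and $g$ is bounded in $H^2$, so $(W(y)-1)(g(t)-\psi_+)\to0$ in $L^2$. Duhamel's formula also gives $\psi(t+y)-W(y)\psi(t)\to0$ in $H^{-2}$. Therefore
$$
\lim_{t\to\infty}\langle\psi(t+y),\psi(t)\rangle=\lim_{t\to\infty}\langle W(y)g(t),g(t)\rangle=\langle W(y)\psi_+,\psi_+\rangle+\mu .
$$
By the equation, this limit also equals
$$
\langle\psi(y),\psi(0)\rangle+i\vartheta\int_0^\infty\langle f(\psi(t+y)),\psi(t)\rangle-\langle\psi(t+y),f(\psi(t))\rangle\,dt .
$$
Now let $y\to\infty$. The integral tends to zero by H\"older's inequality. Both $\psi(y)$ and $W(y)\psi_+$ tend weakly to zero. We conclude that $\mu=0$.

\medskip
{\it Step 2: a uniform bound on time differences.} Let $y>0$ and $I=[T,t_1]$. Put
$$
v=\psi(\cdot+y)-\psi,\quad F=f(\psi(\cdot+y))-f(\psi),\quad\varrho=|\psi(\cdot+y)|+|\psi|,
$$
and $Z=\int_I\int\varrho^{2\si}|v|^2\,dx\,dt$. We have pointwise $\re(v\ov F)\gtrsim\varrho^{2\si}|v|^2$ and $|F|\lesssim\varrho^{2\si}|v|$. Since $\frac\si r+\frac12=\frac1{r'}$, H\"older's inequality and (\ref{HLS}) yield
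$$
\Ro_{2/r}(F)\lesssim\Big(\|\psi\|_{L^r((T,\infty)\times\R^N)}^{2\si}+\sup_{t\ges T}\|\psi(t)\|_{L^r}^{2\si}\Big)Z .
$$
For $T$ large, Lemma \ref{L-sign} thus gives $Z\lesssim\|v(T)\|_{L^2}\|v(t_1)\|_{L^2}$. On the other hand, $\|v(t_1)\|_{L^2}^2\les\|v(T)\|_{L^2}^2+CZ$. Hence
\beq
\label{Lip}
\|\psi(t+y)-\psi(t)\|_{L^2}\les C\|\psi(T+y)-\psi(T)\|_{L^2}\qquad\mbox{ for all }t\ges T,\ y>0 .
\eeq

{\it Step 3: convergence in $H^2$.} For $y\les1$, squaring Duhamel's formula and using Lemma \ref{L-away} (i) gives $\|\psi(t+y)-W(y)\psi(t)\|_{L^2}^2\lesssim y^{2-\nu}$. Together with (\ref{Lip}), this shows that
$$
\|(W(y)-1)g(t)\|_{L^2}^2\lesssim\|(W(y)-1)\psi(T)\|_{L^2}^2+\min(y^{2-\nu},1)\qquad\mbox{ for }t\ges T,\ y>0 .
$$
By Step 1, $\psi_+$ obeys the same bound. Plancherel's identity gives
$$
\|Lu\|_{L^2}^2=c\int_0^\infty\|(W(y)-1)u\|_{L^2}^2\,\frac{dy}{y^2}.
$$
We take $u=g(t)-\psi_+$. Since $\nu<1$, dominated convergence yields $\|L(g(t)-\psi_+)\|_{L^2}\to0$.
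\hfill$\Box$

\medskip

In the two proofs below we take $I=[0,T]$, $F=f(\psi)$, $h(t)=\|\psi(t)\|_{L^r}$ and $Y=Y(T)=\int_0^Th^r\,dt$. Then $\|F(t)\|_{L^{r'}}=h(t)^{r-1}$, and Lemma \ref{L-sign} gives
\beq
\label{apriori}
Y\les\|\psi(0)\|_{L^2}^2+C\Ro_a(F).
\eeq

{\it Proof of Theorems \ref{T-foc} (i) and \ref{T-defoc}.} If $\|\psi(0)\|_{H^2}\les\de$ with $\de$ small, the conservation laws and the Sobolev inequality give $\|\psi(t)\|_{H^2}\les C\de$ for all $t$. By (\ref{HLS}) and (\ref{apriori}),
$$
Y\les\de^2+CY^{2/r'}+C\de^{2\si}Y .
$$
As $\frac2{r'}>1$, continuity in $T$ implies that $Y\les2\de^2$ for all $T$.

If $\si\les\frac4N$ and only the mass is small, the solution is bounded in $H^2$ by the usual Gagliardo-Nirenberg inequality. The same argument applies, because the last term above is then absent. Proposition \ref{P-crit} completes the proof.
\hfill$\Box$

\medskip

{\it Proof of Theorem \ref{T-large}.} We have $E(\psi)+\|\psi\|_{L^2}^2=\|L\psi\|_{L^2}^2+\frac\vartheta{\si+1}h^r$. Using (\ref{GN}) when $\vartheta=-1$, we see that $\psi$ is bounded in $H^2$ and that $h^r\les C(m)\de$.

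Fix $Y_0>0$ and consider only those $T$ for which $Y\les Y_0$. We write $o(1)$ for quantities that tend to zero with $\de$, uniformly for such $T$. By (\ref{HLS}) and H\"older's inequality,
\beq
\label{small}
\Ro_a(F)=o(1)\qquad\mbox{ for every }a>\tfrac2r .
\eeq
It suffices to prove that $Y\les C(m)$ for small $\de$, with $C(m)$ independent of $Y_0$. Indeed, we then take $Y_0>C(m)$, use continuity in $T$ and apply Proposition \ref{P-crit}. If $\vartheta=1$ or $\si>1$, this bound follows from (\ref{apriori}) and (\ref{small}).

The only remaining case is $\vartheta=-1$, $N=4$, $\si=1$. Here $r=4$ and $\g(4)=\frac58$. We may assume that $\psi\neq0$.

\medskip
{\it Step 1: a bound on $m_0$.} By scaling, $C_*=\|\Pi_s\|_{4/3\to4}$ does not depend on $s$. Let $G$ be a Schwartz function with $\|G\|_{L^{4/3}}=1$ and $P=\langle\Pi G,G\rangle>0$, and let $u=(L^2+\e^2)^{-1}G$. As $\e\to0$,
$$
\|u\|_{L^4}\ges\langle u,G\rangle\sim\frac{\pi P}{\e},\qquad\|u\|_{L^2}^2\sim\frac{\pi P}{2\e^3},\qquad\|Lu\|_{L^2}^2\sim\frac{\pi P}{2\e}.
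$$
Inserting this in (\ref{GN}) and letting $P\to C_*$, we find $2\pi^2C_*^2m_0\les1$.

\medskip
{\it Step 2: splitting $Y$.} Put $\ell=(2m)^{-1/2}$ and
$$
\e(t)=\ell h(t)^2,\qquad q_\e(s)=\frac{\e^2}{s^2+\e^2},\qquad\phi(t)=\chi(L)q_{\e(t)}(L)F(t).
$$
Since $\int q_\e^2\,ds=\frac{\pi\e}2$, we have $\|\phi(t)\|_{L^2}^2\les\frac\pi2C_*\ell h^8$. Therefore
\beq
\label{split}
Y\les\Big(\frac{\pi C_*\ell m}{2}\Big)^{\frac12}Y+\re\int_I\langle\psi,F-\phi\rangle\,dt .
\eeq
The functions $q_\e$ and $q_\e q_{\e'}$ are averages of the Gaussians $e^{-ys^2}$, $y>0$. If $q$ is one of them, Lemma \ref{L-near} gives, uniformly,
\beq
\label{averaged}
\Big\|W(t)\chi(L)q(L)-\Big(\int e^{its^2}q(s)\,ds\Big)\Pi\Big\|_{4/3\to4}\lesssim k_{5/8}(t),
\eeq
and likewise with $\chi^2$ in place of $\chi$. In particular, $W(t)(1-\chi q_\e)(L)(1-\chi q_{\e'})(L)$ has norm $O(|t|^{-1/2})$. It follows that $\|\int_IW(-t)(F-\phi)\,dt\|_{L^2}\lesssim Y^{3/4}$.

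Write $\Pi=\Xi^*\Xi$, where $\Xi$ is a multiple of the Fourier restriction operator to $L^2(\Sp^3)$. Let $b=\Xi F$ on $I$ and $b=0$ elsewhere, so that $\|b(t)\|^2\les C_*h^6$. Duhamel's formula, (\ref{expansion}), (\ref{averaged}) and (\ref{small}) give
\beq
\label{model}
\re\int_I\langle\psi,F-\phi\rangle\,dt=\re\int_I\langle(T_{\e(t)}b)(t),b(t)\rangle\,dt+O(Y^{3/4})+o(1),
\eeq
where, for constant $\e\ges0$ and with $q_0=0$,
$$
T_\e b(t)=-i\int_{-\infty}^t\Big(\int_\R e^{i(t-t')s^2}(1-q_\e(s))\,ds\Big)b(t')\,dt'.
$$
The operator $T_\e$ multiplies $e^{i\la t}$ by
$$
\int_\R\frac{s^2\,ds}{(s^2+\e^2)(s^2-\la+i0)}=\frac\pi{\e+\sqrt{-\la+i0}} .
$$

{\it Step 3: the two signs of the time frequency.} Split $b=b_-+b_+$ according to the sign of $\la$, and define $u(t,s)$ by $\wh u(\la,s)=(s^2-\la)^{-1}\wh b_-(\la)$. Then $T_\e b_-(t)=\int\frac{s^2}{s^2+\e^2}u(t,s)\,ds$, so that
$$
\|T_\e b_-(t)\|^2\les\frac\pi{2\e}\int s^2\|u(t,s)\|^2ds .
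$$
Plancherel's identity, (\ref{expansion}), (\ref{small}) and (\ref{ident}) give
$$
2\iint s^2\|u\|^2\,ds\,dt=\re\int\langle T_0b,b\rangle\,dt=-\Bo(F)+o(1)\les Y+m+o(1).
$$
By the Cauchy-Schwarz inequality, the contribution of $b_-$ to (\ref{model}) is at most
$$
\Big(\frac{\pi C_*}{4\ell}\Big)^{\frac12}Y^{\frac12}(Y+m+o(1))^{\frac12}.
$$

For $b_+$ we use the embedding $\dot H^{1/4}(\R)\subset L^4(\R)$:
$$
\|T_0b_+\|_{L^4}^2\lesssim\int_\R\|\wh b(s^2)\|^2ds=\iint\ka(t-t')\langle\Pi F(t'),F(t)\rangle\,dt'dt .
$$
The right side equals $\|\int_IW(-t)F\,dt\|_{L^2}^2+o(1)$, which is at most $4m+o(1)$ by Duhamel's formula. The inverse Fourier transform of $(1+\sqrt{-\la+i0})^{-1}$ is $O(\min(|t|^{-1/2},|t|^{-3/2}))$, as a dyadic decomposition in $\la$ shows. Since $T_0-T_\e$ is $T_0$ followed by convolution with an $L^1-$dilate of this function, $\sup_\e\|T_\e b_+(t)\|$ is dominated by the Hardy-Littlewood maximal function of $\|T_0b_+\|$. Hence $b_+$ contributes $O(Y^{3/4})$ to (\ref{model}).

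With our choice of $\ell$, (\ref{split}) becomes, for small $\de$,
$$
Y\les(2\pi^2C_*^2m)^{\frac14}\,Y+C(m)(1+Y^{\frac34}).
$$
By Step 1 the first coefficient is less than $1$, and the required bound follows.
\hfill$\Box$

\section{Travelling waves in the case $N=1$}
\label{S-waves}

Let $D=-i\frac d{dx}$. The waves of Theorem \ref{T-waves} will be rescalings of solutions to
\beq
\label{ODE}
Q(D)w=f(w),\qquad Q(\xi)=(1+\xi^2)\Big(1-\frac\xi A\Big)\Big(1-\frac\xi B\Big),\qquad B=\tau A .
\eeq
Here $A>0$ and $|\tau|\ges2$. We also allow $\tau=\infty$, in which case the last factor is absent. We first construct a solution of this third-order equation that is transversal with respect to $A$. We then double it and adjust $A$ and $\tau$ together.

For each root $k$ of $Q$ let $c_k=1/Q'(k)$, so that $\sum c_k=\sum kc_k=0$. By partial fractions, $w=\sum y_k$ solves (\ref{ODE}) whenever $y_k'=iky_k+ic_kf(w)$ for all $k$. In that case $w^{(j)}=\sum(ik)^jy_k$ for $j\les2$. Put $p=y_{-i}$, $q=y_i$ and $c=c_{-i}$. For the real roots $k$ put
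$$
a_k=|c_k/k|^{\frac12},\qquad b_k=c_k/a_k,\qquad z_k=y_k/a_k,\qquad e_k=\operatorname{sgn}(c_k)\frac{1+ik}{|k|}.
$$
The vector $U=(p,q,z)$ then solves
\beq
\label{sys}
p'=p+icf(w),\quad q'=-q+i\ov cf(w),\quad z_k'=ikz_k+ib_kf(w),
\eeq
where $w=p+q+\sum a_kz_k$. This system is invariant under $U\mapsto e^{i\theta}U$ and under $U(x)\mapsto RU(-x)$, where $R(p,q,z)=(\ov q,\ov p,\ov z)$. Differentiation shows that the complex quantity
\beq
\label{J}
J(U)=\frac2c\,p\ov q+\sum e_k|z_k|^2+\frac i{\si+1}|w|^{2\si+2}
\eeq
is conserved. Note that $J\circ R=J$.

The {\it unstable solution} is defined by
\beq
\label{unstable}
y_k(x)=\de_{k,-i}\,e^x+ic_k\int_{-\infty}^xe^{ik(x-y)}f(w(y))\,dy .
\eeq
It satisfies $J=0$. A point $x_0$ is a {\it centre} if $e^{i\theta}U(x_0)$ is fixed by $R$ for some $\theta$. In that case the solution is global and symmetric about $x_0$, and it decays exponentially at both ends. There is at most one centre, since two would make $|U|$ periodic.

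We will work in three regimes.
\begin{itemize}
\item[(a)] $\tau=\infty$ and $A\to\infty$. Then $c\to\frac i2$, $a_A\to0$ and $|b_A|\les1$. We call $z_A$ {\it fast}.
\item[(b)] $\tau=\infty$ and $A\to A_*\in(0,\infty)$. No variable is fast.
\item[(c)] $\tau\to+\infty$ or $\tau\to-\infty$, and $A\to A_*$. Then $c_B=O(\tau^{-2})$ and $a_B,b_B\to0$. We call $z_B$ fast.
\end{itemize}
The other variables are {\it slow}. The {\it limit system} is obtained by deleting the fast variable and passing to the limit in the coefficients. In regime (a) it is $w''=w-f(w)$, whose unstable solution is the usual soliton and has a centre.

\begin{Lemma}
\label{L-dep}
Suppose that the unstable solution of the limit system exists on $(-\infty,x_0]$. Then the same is true for nearby parameters, and on this interval:

(i) $e^{-x}w$ converges uniformly, the slow variables converge in $C^1$, and the fast variable tends to zero.

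(ii) In regimes (b) and (c), the derivatives in $A$ of $e^{-x}w$ and of the slow variables converge uniformly. In regime (c), $z_B'$ and $\p_Az_B$ tend to zero.

(iii) In regime (b), if the limit $w$ has no zero, then $U$ is real-analytic in $(x,A)$.
\end{Lemma}

{\it Proof.} The function $v=e^{-x}w$ solves the Volterra equation
$$
v(x)=1+\int_{-\infty}^x\Gamma(x-y)e^{2\si y}f(v(y))\,dy,\qquad\Gamma(x)=ie^{-x}\sum c_ke^{ikx}.
$$
Its linearization is invertible on bounded continuous functions. By the implicit function theorem, $v$ is a $C^1$ function of $\Gamma\in L^\infty(0,\infty)$, and a real-analytic one where $\inf|v|>0$. In all regimes $\Gamma$ converges in $L^\infty$. In regimes (b) and (c) so does $\p_A\Gamma$, because $\tau c_B\to0$. In regime (b), $\Gamma$ is analytic in $A$. With (\ref{unstable}), this proves the claims on $w$ and on the slow variables.

Since $kc_k$ is bounded, we have $|w'|\lesssim e^x$. One integration by parts in (\ref{unstable}) then gives $z_k=O(b_k/k)$ and $z_k'=O(b_k)$ for the fast variable. In regime (c) it also gives $\p_Az_B=O(b_B)$.
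\hfill$\Box$

\medskip

Suppose now that the unstable solution of the limit system has a centre. Translate and rotate it to get $U_*$ with $RU_*(0)=U_*(0)$, and let $P=\frac12(\mathrm{Id}-R)$. The vectors $U_*'(0)$ and $iU_*(0)$ lie in the range of $P$. They are independent over $\R$, because $|U_*|$ is not constant. In regime (a) they span this range, and we set $e=0$ and $\al=0$. In the other regimes we complete them to a basis by a vector $e$.

For nearby parameters, the implicit function theorem gives a unique nearby translate and rotation $U$ of the unstable solution such that the slow part of $PU(0)$ is of the form $\al e$ with $\al\in\R$. Let $\beta$ be the imaginary part of its fast variable at $0$, with $\beta=0$ in regime (b). We call $(\al,\beta)$ the {\it defect}. It is continuous in the parameters and $C^1$ in $A$, and
$$
\eta:=(\al^2+\beta^2)^{\frac12}\longrightarrow0 .
$$
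The solution $U$ has a centre near $0$ if and only if $\eta=0$. If $\eta>0$, it first passes close to the origin, in a way described by the next lemma.

\begin{Lemma}
\label{L-return}
There are constants $q_*\neq0$ and, in regimes (b) and (c), $\mu\neq0$ with the following property. Fix $M>0$ and assume that $\eta>0$. Then $|U(x)|\lesssim e^{-|x|}$ for $x\les\log\frac1\eta+M$. Uniformly for $|x-\log\frac1\eta|\les M$,
\beq
\label{asym}
\begin{array}{ll}
q=q_*e^{-x}+o(\eta),&\\[3pt]
z_A=\mu\al e^{iAx}+o(\eta)&\mbox{ if $z_A$ is slow,}\\[3pt]
z_k=2i\beta e^{ikx}+o(\eta)&\mbox{ if $z_k$ is fast.}
\end{array}
\eeq
\end{Lemma}

{\it Proof.} We compare $U$ with the decaying solution $V(x)=RU(-x)$, $x\ges0$. By (\ref{unstable}),
\beq
\label{V}
V_q=q_0e^{-x}+O(e^{-(1+2\si)x}),\qquad|V_p|+|V_z|\lesssim e^{-(1+2\si)x},
\eeq
where $q_0$ tends to some $q_*\neq0$. Let $d=U-V$ and $g=f(w_U)-f(w_V)$. Then $d$ solves (\ref{sys}) with $g$ in place of $f(w)$, and
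$$
d(0)=2PU(0),\qquad|g|\lesssim(e^{-2\si x}+|d|^{2\si})|d| .
$$
In particular, $d=O(\eta)$ on compact intervals. The identity $J(U)=J(V)$ gives
\beq
\label{Jdiff}
\frac2c\,d_p\ov{U_q}+\sum e_k|d_{z_k}|^2=O\big(e^{-(1+2\si)x}|d|+|d|^{2+2\si}\big).
\eeq
Wherever $|U_q|\ges\frac12|q_*|e^{-x}$, it follows that
\beq
\label{dp}
|d_p|\les C_0\big(e^x|d_z|^2+e^{-2\si x}|d|+e^x|d|^{2+2\si}\big).
\eeq

{\it Step 1: bounds.} Let $\ov X=\log\frac1\eta+M$. Fix $x_1$ large, and then $K$ such that $|d(x_1)|\les K\eta/10$. We claim that on $[x_1,\ov X]$,
\beq
\label{boot}
|d_q|+|d_z|\les K\eta,\qquad|d_p|\les K\eta+2C_0K^2\eta^2e^x .
\eeq
Suppose that this holds on $[x_1,x]$. Then $d=O(\eta)$ there. Since $\eta\int_0^{\ov X}e^{(1-2\si)y}dy\to0$, we have for $x_1\les x_2\les x$
\beq
\label{tail}
\int_{x_2}^x|g|\,dy\les CK\eta e^{-2\si x_2}+o(\eta),\qquad\int_{0}^xe^y|g|\,dy=o(1),
\eeq
with $C$ independent of $K$ and $x_1$. For $x_1$ large, the first estimate strictly improves the first bound in (\ref{boot}). The second gives $e^xd_q=o(1)$, so that (\ref{dp}) applies and strictly improves the second bound. This proves (\ref{boot}), the bound on $U$, and the formula for $q$.

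\medskip
{\it Step 2: the oscillating variables.} The fast variable enters $w$ with a coefficient tending to zero. On compact intervals, the slow part of $d$ is therefore $\al Z+o(\eta)$, where $Z$ solves the linearized limit system along $U_*$ with $Z(0)=2e$.

In regime (a) we have $\al=0$, and (\ref{tail}) gives $\int_0^{\ov X}|g|=o(\eta)$. In regime (c) this integral is $O(\eta)$ and $b_B\to0$. In both cases the formula for the fast variable follows.

Consider regimes (b) and (c). Since $J\circ R=J$, the differential $dJ(U_*(0))$ vanishes on the range of $P$. So $Z$ belongs to the space $\mathcal Z$ of linearized solutions satisfying $dJ(U_*)Z=0$. For large $x$, this relation expresses $Z_p$ as a real-linear function of $(Z_q,Z_z)$ with coefficients $O(e^{-2\si x})$. Thus $\mathcal Z$ has real dimension $4$, and on it
$$
Z_q'=-Z_q+O(e^{-2\si x})(Z_q,Z_z),\qquad Z_z'=iA_*Z_z+O(e^{-2\si x})(Z_q,Z_z).
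$$
The perturbation is integrable, so $\mu(Z)=\lim_{x\to\infty}e^{-iA_*x}Z_z$ exists. Prescribing $(Z_q,Z_z)=(0,1)$ or $(0,i)$ at a large $x$ shows that $\mu:\mathcal Z\to\C$ is onto. Its kernel is thus two-dimensional, and so it is spanned by $U_*'$ and $iU_*$. By the choice of $e$, our solution has $\mu=\mu(Z)\neq0$. The formula for $z_A$ follows from (\ref{tail}) on letting $x_2\to\infty$.
\hfill$\Box$

\medskip

In regime (c) we assume from now on that $|\al|\les\de_0|\beta|$, with $\de_0$ small. Put
$$
\Sigma=4e_A\beta^2\ \mbox{ in (a)},\qquad\Sigma=e_A|\mu|^2\al^2\ \mbox{ in (b)},\qquad\Sigma=e_A|\mu|^2\al^2+4e_B\beta^2\ \mbox{ in (c)}.
$$
Then $|\Sigma|$ is comparable to $\eta^2$. In the window $|x-\log\frac1\eta|\les M$, the identity $J=0$ gives
\beq
\label{pq}
p\ov q=-\tfrac c2\Sigma+o(\eta^2).
\eeq
There $|p|$ and $|q|$ are comparable to $\eta$, and $(\log|p/q|)'=2+o(1)$. For $M$ large, the window thus contains exactly one point $X$ where $|p|=|q|$. It depends continuously on the parameters, and
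\beq
\label{X}
X=-\tfrac12\log|\Sigma|+\mathrm{const}+o(1).
\eeq
Choose $\zeta$ with $|\zeta|=1$ and $\zeta^2p(X)q(X)>0$. By (\ref{asym}) and (\ref{pq}), $\zeta^{-2}=-c\Sigma q_*^2/|c\Sigma q_*^2|+o(1)$. Hence $\zeta$ can be chosen continuously. It converges in regimes (a) and (b), and stays within $O(\de_0^2)+o(1)$ of a constant in regime (c). Since $\zeta p(X)=\ov{\zeta q(X)}$, we obtain the criterion
\beq
\label{criterion}
X\mbox{ is a centre if and only if }\zeta z_k(X)\mbox{ is real for every real root }k .
\eeq

\begin{Proposition}
\label{P-third}
Let $\tau=\infty$. There is $A_*>0$ for which the unstable solution has a centre and the corresponding defect satisfies $\al'(A_*)\neq0$.
\end{Proposition}

{\it Proof.} Let $\mathcal A$ be the set of $A>0$ for which the unstable solution has a centre.

\medskip
{\it Step 1: $\mathcal A$ is not empty.} We use regime (a). If $\beta(A)=0$ for some large $A$, we are done. Otherwise, (\ref{asym}) shows that $\zeta z_A(X)$ has a continuous argument equal to $AX+O(1)$. It tends to infinity, so (\ref{criterion}) holds for some $A$.

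\medskip
{\it Step 2: there is $A_*\in\mathcal A$ with $\al\neq0$ on some interval $(A_*-\de,A_*)$.} For $A\in\mathcal A$, the function $u=A^{\frac1{2\si}}w$ solves $(1+D^2)(A-D)u=f(u)$. Put $n(A)=\int|u|^{2\si+2}dx$. The imaginary part of the product of the equation with $xu$ gives $\int(3\xi^2-2A\xi+1)|\wh u|^2d\xi=0$. Hence $A\ges\sqrt3$.

Fix $A_0\in\mathcal A$ and let
$$
A_1=\inf\{A\in\mathcal A\;|\;n(A)\les n(A_0)\}.
$$
We claim that the infimum is attained. Variation of constants and the independence of the functions $e^{ikx}$ give, locally uniformly in $A$,
\beq
\label{obs}
|U(x)|\lesssim\int_x^{x+1}|w|+|w|^{2\si+1}\,dy .
\eeq
The solutions along a minimizing sequence are therefore uniformly bounded. By Lemma \ref{L-dep} and Fatou's Lemma, the unstable solution at $A_1$ is global and has $\int|u|^{2\si+2}\les n(A_0)$. By (\ref{obs}), it tends to zero at $+\infty$.

For large $x$, the identity $J=0$ gives $|z_A|\lesssim|p|+|q|$, and thus $f(w)=o(|p|+|q|)$. It follows that $|p|^2-|q|^2$ increases to zero. So $|p|<|q|$ and $(\log|q|)'\to-1$. Consequently $RU(-x)$ solves (\ref{unstable}) with $e^x$ replaced by a multiple of $e^x$. By uniqueness, $RU(-x)=e^{i\theta}U(x+x_1)$ for some $\theta$ and $x_1$, and $\frac{x_1}2$ is a centre. This proves the claim.

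Suppose that the defect based at $A_1$ vanishes on a left neighbourhood of $A_1$. There $u$ is a $C^1$ curve in $H^2$ of critical points of
$$
\langle(1+D^2)(A-D)u,u\rangle-\frac1{\si+1}\int|u|^{2\si+2}dx .
$$
The critical value is $\frac\si{\si+1}n(A)$, and its derivative in $A$ is $\|u\|_{H^1}^2>0$. This contradicts the definition of $A_1$. Hence $\al(A)\neq0$ for some $A<A_1$ close to $A_1$. We take for $A_*$ the first zero of $\al$ to the right of this $A$.

\medskip
{\it Step 3: we may assume that $w$ has no zero and that $\al$ vanishes to finite order.} We use regime (b), with $A$ increasing to the value $A_*$ of Step 2. Again $\zeta z_A(X)$ has a continuous argument $\Theta(A)=AX+O(1)$ tending to infinity. For large integers $j$, let $A^j$ be the first point where $\Theta=j\pi$. By (\ref{criterion}), $A^j\in\mathcal A$.

The new defect, based at $A^j$, is non-zero immediately to the left of $A^j$. Indeed, a centre near $X(A^j)$ would have to be $X(A)$, whereas $\Theta(A)\notin\pi{\mathbf Z}$.

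At the centre $X(A^j)$ we have $\zeta w=2\re(\zeta p)+(-1)^ja_A|z_A|$. By (\ref{asym}) and (\ref{pq}), $\zeta p/|z_A|$ converges as $j\to\infty$. So $w$ does not vanish at the centre for large $j$ of a suitable parity.

It has no other zero either, because every zero of $w$ is a centre. To check this, note that $c=\frac A{2(1-iA)}$ and $c_A=-\frac A{1+A^2}$. At a zero of $w$ we have $y_A=-(p+q)$, and $J=0$ reads
$$
4p\ov q=(1+iA)^2|p+q|^2 .
$$
Since $U\neq0$, we may rotate so that $p+q>0$. The identity then forces $p-q=iA(p+q)$, which means that $RU=U$.

We rename such an $A^j$ as $A_*$. By Lemma \ref{L-dep} (iii) its defect is analytic, and we have seen that it is not identically zero.

\medskip
{\it Step 4: one more doubling gives a simple zero.} Repeat the construction of Step 3 at the new $A_*$. We obtain $A^j\to A_*$ with centres $X(A^j)$. Let $h=\al/\al'$, and let a dot denote $h\p_A$ at fixed $x$. Since $\al$ vanishes to finite order, $h=O(|A-A_*|)$ and $h\log\eta\to0$.

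We differentiate the proof of Lemma \ref{L-return}. First, $\dot d(0)=d(0)$. By (\ref{unstable}),
$$
|\dot V|\lesssim|h|e^{-x},\qquad|\dot V_p|+|\dot V_z|\lesssim|h|e^{-(1+2\si)x}.
$$
On $[0,\ov X]$ we have $|w_U|\lesssim e^{-x}\lesssim|w_V|$, so $|f'(w_U)-f'(w_V)|\lesssim\eta e^{(1-2\si)x}$. Therefore $\dot d$ solves the linearization of (\ref{sys}) along $U$, up to a forcing term. This term is $O(|h|\eta e^{-2\si x})$ in the components $p,q$ and $O(|h|\eta)$ in the component $z$.

Differentiating $J(U)-J(V)=0$ and using $d=O(\eta)$ and $\eta e^x\lesssim1$, we get as in (\ref{dp})
$$
|\dot d_p|\lesssim|\dot d_q|+|\dot d_z|+e^{-2\si x}|\dot d|+|h|\eta\qquad\mbox{ on }[x_1,\ov X].
$$
For $x$ large we use this to eliminate $\dot d_p$. Gronwall's inequality, with the integrable coefficient $Ce^{-2\si x}$, then gives $|\dot d|\lesssim\eta(1+|h|\ov X)\lesssim\eta$. On compact intervals, $\dot d=\al Z+o(\eta)$. As in Lemma \ref{L-return}, it follows that $\dot q=o(\eta)$ and $\dot z_A=z_A+o(\eta)$ at $x=X$. Differentiating $J(U)=0$ now gives $\dot p=2p+o(\eta)$.

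Near $\zeta U(X(A^j))$, the fixed set of $R$ is a regular level set of $(\log|p/q|,\arg pq,\arg z_A)$. The derivatives of this map in the directions $\zeta\dot U$, $\zeta U'$ and $i\zeta U$ tend to
$$
(2,0,0),\qquad(2,0,A_*),\qquad(0,2,1),
$$
which are linearly independent. For large $j$, the vector $P(\zeta\p_AU)$ is therefore not in the span of $\zeta U'$ and $i\zeta U$. This says that the defect based at $A^j$ has a non-zero derivative.
\hfill$\Box$

\medskip

{\it Proof of Theorem \ref{T-waves}.} We use regime (c) at the value $A_*$ of Proposition \ref{P-third}, and we give $\tau$ the sign of $-\vartheta$.

\medskip
{\it Step 1: there are solutions with a centre for arbitrarily large $|\tau|$.} By Lemma \ref{L-dep}, $\al(\cdot,\tau)\to\al(\cdot,\infty)$ and $\beta(\cdot,\tau)\to0$ in $C^1$ near $A_*$. Put $\al_1=\p_A\al(A_*,\infty)\neq0$. For large $|\tau|$, the function $\al(\cdot,\tau)$ has a unique zero $A(\tau)$ near $A_*$. This zero is continuous in $\tau$ and tends to $A_*$.

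Let $\beta_0(\tau)=\beta(A(\tau),\tau)$. If $\beta_0$ vanishes for arbitrarily large $|\tau|$, there is nothing to prove. Otherwise we take
$$
A=A(\tau)+t\beta_0(\tau),\qquad|t|\les t_0,
$$
with $t_0$ small. Then $\al=t\beta_0(\al_1+o(1))$ and $\beta=\beta_0(1+o(1))$. By (\ref{X}), there is a constant $C_1$ such that
\beq
\label{AX}
AX=\Phi(\tau)+O(t_0^2)+o(1),\qquad\Phi(\tau)=A(\tau)\Big(\log\frac1{|\beta_0(\tau)|}+C_1\Big).
\eeq
By (\ref{asym}), for some real constant $\ph_0$,
\beq
\label{G}
\frac{\im(\zeta z_A(X))}{\beta_0}=t|\mu\al_1|\sin\big(\Phi(\tau)+\ph_0+O(t_0^2)\big)+o(1),
\eeq
and $\zeta z_B(X)$ has a continuous argument $\Theta=\tau AX+O(1)$. Fix $t_0$ so that the terms $O(t_0^2)$ are at most $\frac18$ in absolute value.

The function $\Phi$ is continuous and tends to infinity. We can thus find arbitrarily large $|\tau'|<|\tau''|$ and an integer $n$ such that, between $\tau'$ and $\tau''$, the function $\Phi+\ph_0-2\pi n$ goes from $\frac\pi4$ to $\frac{3\pi}4$ without leaving $[\frac\pi4,\frac{3\pi}4]$. On the resulting rectangle in the $(t,\tau)$ plane, (\ref{G}) has opposite signs on the sides $t=\pm t_0$.

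By (\ref{AX}), every value of $|\tau|AX$ on the side $\tau=\tau''$ exceeds every value on the side $\tau=\tau'$ by at least $|\tau'|(\frac\pi2-\frac12)$. So for some integer $j$, the function $\Theta-j\pi$ has opposite signs on these two sides. By the Poincar\'e-Miranda Theorem, it has a zero in common with (\ref{G}). At this point (\ref{criterion}) holds.

In either case, $|U(x)|\lesssim e^{-|x|}$ to the left of the centre. By symmetry, $\|U\|_{L^2}\les C$. Hence $\|w^{(j)}\|_{L^2}\les C|\tau|^j$ for $j=0,1,2$.

\medskip
{\it Step 2: rescaling.} Define $b>0$, $\xi_0$ and $a>0$ by
$$
b^2\Big(\frac38(A+B)^2-AB-1\Big)=2,\qquad\xi_0=-\frac b4(A+B),\qquad a^{2\si}=-\vartheta b^4AB .
$$
This is possible for large $|\tau|$, by our choice of its sign. Comparing coefficients, we find real numbers $v$ and $\omega$ such that
$$
\xi^4-2\xi^2+v\xi+\omega=b^4AB\;Q\Big(\frac{\xi-\xi_0}b\Big).
$$
Hence $u(x)=ae^{i\xi_0x}w(bx)$ solves $(D^4-2D^2+vD+\omega)u+\vartheta f(u)=0$. Equivalently, $e^{-i\omega t}u(x-vt)$ solves (\ref{BNLS}).

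As $|\tau|\to\infty$ we have $\xi_0^2\to\frac13$, while $b$ is comparable to $|\tau|^{-1}$ and $a^{2\si}$ to $|\tau|^{-3}$. Therefore $\|u\|_{H^2}^2\les Ca^2/b\les C|\tau|^{1-\frac3\si}$.
\hfill$\Box$

\end{document}
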